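\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Global continuum limit of step motion]{Global continuum limit with optimal rates for a mesoscopic model of step motion with elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Liu and Lu proved that a Burton--Cabrera--Frank type model with $N$ elastically interacting steps converges to a fourth order PDE on a finite time interval, for smooth initial profiles whose slope stays away from zero. We prove convergence for every monotone initial profile, uniformly for all time, with no assumption on the initial energy. The error of the height in $L^2$ is $O((\ln N)^{-1/4})$, and this rate is optimal. When the slope stays away from zero, we prove first order convergence uniformly in time for data in $W^{m,2}$ with $m>3/2$, and show that no algebraic rate holds for $m<3/2$.
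\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from step flow to a continuum equation for a strained vicinal surface. Models of Burton--Cabrera--Frank (BCF) type \cite{BCF} describe such a surface by one ODE for each step, and elastic interactions were built into them in \cite{Duport,Tersoff}. We ask for which initial data the continuum limit holds, for how long, and at what rate.

Fix a period $L>0$, and let $\T=\mathbb{R}/L\mathbb{Z}$ and $a=1/N$. A \emph{configuration} is a strictly increasing sequence $x=(x_i)_{i\in\mathbb{Z}}$ with $x_{i+N}=x_i+L$. Its height profile is
\[
h_N=\alpha_i:=1-ia\quad\text{on }[x_i,x_{i+1}).
\]
It belongs to the set $\M$ of nonincreasing functions $h$ with $h(x+L)=h(x)-1$. Building on the asymptotic derivation of \textsc{Xiang} \cite{Xiang} (see also \cite{XiangE}), \textsc{Gao, Liu and Lu} \cite{GLL} introduced the model
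\begin{equation}\label{ODE}
\frac{\ud x_i}{\ud t}=\frac1a\Bigl(\frac{f_{i+1}-f_i}{\ell_i}-\frac{f_i-f_{i-1}}{\ell_{i-1}}\Bigr),\qquad \ell_i:=x_{i+1}-x_i,
\end{equation}
with chemical potential
\begin{equation}\label{f}
f_i=-\frac2L\sum_{j\ne i}\frac{a}{x_j-x_i}+\Bigl(\frac1{\ell_i}-\frac1{\ell_{i-1}}\Bigr)+\Bigl(\frac{a^2}{\ell_i^3}-\frac{a^2}{\ell_{i-1}^3}\Bigr),
\end{equation}
the series being summed symmetrically. Its solutions exist for all time \cite[Proposition 4.1]{GLL}. The corresponding PDE is
\begin{equation}\label{PDE}
h_t=\Bigl(-\frac{2\pi}{L}H(h_x)+\Bigl(3h_x+\frac1{h_x}\Bigr)h_{xx}\Bigr)_{xx},
\end{equation}
where $H$ is the $L$-periodic Hilbert transform. Weak solutions were constructed by \textsc{Dal Maso, Fonseca and Leoni} \cite{DFL} and \textsc{Fonseca, Leoni and Lu} \cite{FLL}. \textsc{Gao, Lu and Wang} \cite{GLW} used the convexity of the energy to obtain a unique global weak solution for general monotone data. We use their notion of solution, recalled in Section \ref{s2}.

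Let $\phi(\alpha,t)=\inf\{x:h(x,t)\le\alpha\}$ be the step location function, let $\phi_N(t)=(\phi(\alpha_i,t))_i$, and let $\|z\|_{\ell^2}^2=a\sum_{i=1}^Nz_i^2$. We write $h\in W^{m,2}_{\mathrm{per}^\star}$ if $h+x/L\in W^{m,2}(\T)$. The main theorem of \cite{GLL} assumes that $h^0\in W^{m,2}_{\mathrm{per}^\star}$ with $m$ large, that $h^0_x\le\beta<0$, and that $x(0)=\phi_N(0)$. It gives $\|x(t)-\phi_N(t)\|_{\ell^2}\le Ca$ on the time interval of a local strong solution. In \cite{GLW} the slope of strong solutions is shown to stay away from zero, and it is noted that this extends the limit to arbitrarily long time intervals. Convergence to the global weak solution was left open in \cite[Remark 2]{GLL}, and the regularity was not optimized \cite[Remark 3]{GLL}.

Our first result settles the question of weak solutions. The initial profile may have facets and jumps, and the initial energy may be infinite.

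\begin{thm}\label{T1}
Let $h$ be the weak solution of \eqref{PDE} with initial datum $h^0\in\M$. Let $N\ge2$, and let $x(t)$ be any solution of \eqref{ODE} with $\delta_N:=\|h_N(0)-h^0\|_{L^1(\T)}\le1$. Then
\begin{align}
\sup_{t\ge0}\|h_N(t)-h(t)\|_{L^2(\T)}&\le C\bigl(\delta_N^{1/3}+(\ln N)^{-1/4}\bigr),\label{mainL2}\\
\sup_{t\ge0}\|h_N(t)-h(t)\|_{W^{-1,2}(\T)}&\le C\bigl(\delta_N+(\ln N)^{-2/3}\bigr),\label{mainH}
\end{align}
where $C$ depends only on $L$.
\end{thm}

The second result gives the rate of \cite{GLL} for much rougher data, with a constant independent of time.

\begin{thm}\label{T2}
Let $h^0\in W^{3/2,2}_{\mathrm{per}^\star}$ be Lipschitz with $h^0_x\le\beta<0$, and let $x(0)=\phi_N(0)$. Then for all $N\ge2$,
\[
\sup_{t\ge0}\Bigl(\|x(t)-\phi_N(t)\|_{\ell^2}+\|h_N(t)-h(t)\|_{L^2(\T)}\Bigr)\le C(L,h^0)\,a.
\]
In particular this holds if $h^0\in W^{m,2}_{\mathrm{per}^\star}$ with $m>3/2$ and $h^0_x\le\beta<0$. In that case the constant depends only on $L$, $\beta$, $m$ and $\|h^0_x\|_{W^{m-1,2}}$.
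\end{thm}

Both the exponent $1/4$ and the exponent $3/2$ are optimal.

\begin{thm}\label{T3}
Let $-1/L<\beta<0$, and let $\M_\beta$ be the set of locally absolutely continuous $h^0\in\M$ with $h^0_x\le\beta$. Take $x(0)=\phi_N(0)$, so that $\delta_N\le aL$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that for each large $N$, some smooth $h^0\in\M_\beta$ satisfies
$\sup_t\|h_N-h\|_{L^2}\ge c(\ln N)^{-1/4}$.
\item[(b)] For each positive sequence $\eta_N\to0$ there is a fixed $h^0\in\M_\beta$ such that
$\sup_t\|h_N-h\|_{L^2}\ge\eta_N(\ln N)^{-1/4}$ for infinitely many $N$.
\item[(c)] For each $m\in[1,3/2)$ there are $\nu>0$ and $h^0\in\M_\beta\cap W^{m,2}_{\mathrm{per}^\star}$ such that
$\sup_t\|x-\phi_N\|_{\ell^2}\ge(\ln N)^{-\nu}$ for infinitely many $N$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem1}
The staircase with steps at $\phi_N$ is within $a$ of $h$, and its $L^1$ distance from $h_N$ is $a\sum_{i=1}^N|x_i-\phi(\alpha_i)|$. Hence, in the setting of Theorem \ref{T1},
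\[
\|h_N-h\|_{L^1}-aL\le\|x-\phi_N\|_{\ell^2}\le C(\|h_N-h\|_{L^1}+a)^{1/2}.
\]
So the step locations also converge uniformly in time, and the worst case rate for them is logarithmic as well.
\end{rem}

\begin{rem}
We do not identify the best power of the logarithm in the $\ell^2$ and $W^{-1,2}$ norms. We also do not know whether Theorem \ref{T2} holds for all Lipschitz data with $h_x^0\le\beta<0$.
\end{rem}

The logarithm has the following origin. The chemical potential contains the derivative of $\ln\rho$, where $\rho=-h_x$ is the step density. Between two steep bunches the PDE drives $\ln\rho$ to large negative values, whereas $N$ steps cannot represent values much below $-\ln N$. Wide terraces then appear, on which \eqref{ODE} is not consistent with \eqref{PDE}. We therefore replace the truncation error analysis of \cite{GLL} by a one-sided comparison of the dissipation rates. This follows the strategy of \textsc{Sandier and Serfaty} \cite{SS} for limits of gradient flows, which we make quantitative with the Moreau--Yosida regularization \cite{Brezis}. The integration by parts in Section \ref{s4} is of a kind familiar from thin film equations \cite{BF}.

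We mention some further related work. The variational structures used below are taken from \cite{GLL,GLW}; for the steepest descent interpretation of step flow, see also \textsc{Margetis and Kohn} \cite{MK}. \textsc{Al Hajj Shehadeh, Kohn and Weare} \cite{AKW} analyzed a step train in the attachment-detachment-limited regime. \textsc{Luo, Xiang and Yip} studied step bunching in discrete \cite{LXY1} and continuum \cite{LXY2} models. That steps and continuum equations can disagree near facets was observed, for other models, by \textsc{Israeli and Kandel} \cite{IK} and \textsc{Margetis, Fok, Aziz and Stone} \cite{MFAS}.

Section \ref{s2} recalls the continuum model, and Section \ref{s3} gives estimates for the ODE system that do not depend on the initial data. Section \ref{s4} contains the consistency result. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

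Throughout, $\La=\ln N$. We write $X\ls Y$ for $X\le CY$, and constants depend only on $L$ unless we say otherwise. The mean of $h_N-h$ is conserved, so Theorems \ref{T1} and \ref{T2} are trivial for bounded $N$. We always assume that $N$ is large.

\section{The continuum model}\label{s2}

Except in Section \ref{s6}, $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\T)$. Let $L^2_0$ be the subspace of functions with mean zero. To $h\in\M$ we associate the probability measure $\rho=-h_x$ on $\T$ and the function $u\in L^2_0$ with $u_{xx}=\rho-1/L$. Then $|u_x|\le1$, and $h=-u_x-x/L$ up to a constant. For two such functions,
\begin{equation}\label{interp}
\|(u-\tilde u)_x\|^2\le2\|u-\tilde u\|_{L^\infty}\ls\|u-\tilde u\|^{2/3}.
\end{equation}

\subsection{Energy and weak solution}
Set
\[
k(x)=\frac2L\ln\Bigl|\sin\frac{\pi x}L\Bigr|,\qquad\Phi(\rho)=\rho\ln\rho+\frac{\rho^3}2,\qquad
\E(u)=\int_\T\Bigl(\frac12\rho\,k*\rho+\Phi(\rho)\Bigr)\ud x-E_*,
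\]
where the constant $E_*$ makes $\E(0)=0$. We put $\E(u)=+\infty$ unless $\rho=u_{xx}+1/L$ is a nonnegative function in $L^3$. Convolution with $k$ multiplies the $n$th Fourier mode by $-1/|n|$ for $n\ne0$, while $\Phi''=1/\rho+3\rho\ge2\sqrt3$. Hence, as in \cite{GLW}, $\E$ is convex and lower semicontinuous on $L^2_0$, and
\begin{equation}\label{coer}
\|\rho-1/L\|^2\le\E(u),\qquad\int_\T\rho^3\ud x\ls1+\E(u).
\end{equation}

In terms of $u$, equation \eqref{PDE} reads $u_t=-(\Phi'(\rho)+k*\rho)_{xx}$. The \emph{weak solution} is defined by $-u_t\in\partial\E(u)$ for a.e.\ $t$, together with conservation of the mean of $h+x/L$. Strong solutions with $\rho>0$ are weak solutions.

We use the following facts from \cite[Chapter III]{Brezis}. For each $u^0$ in the closure of the domain of $\E$ there is a unique solution $u\in C([0,\infty);L^2_0)$ that is locally Lipschitz for $t>0$. The distance between two solutions is nonincreasing, $\frac{\mathrm d}{\mathrm dt}\E(u)=-\|u_t\|^2$ for a.e.\ $t$, and
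\begin{equation}\label{EVI}
\E(u(t))\le\E(z)+\frac{\|u^0-z\|^2-\|u(t)-z\|^2}{2t}\qquad\text{for all }z\in L^2_0.
\end{equation}
If $h^0\in\M$ and $z$ is an even mollification of $u^0$ at scale $r\le1$, then $\E(z)\ls r^{-2}$ and $\|u^0-z\|^2\le\|u^0-z\|_{L^\infty}\|u^0-z\|_{L^1}\ls r^3$. So every $h^0\in\M$ is admissible. Taking $r=t^{1/5}$, or $z=0$, in \eqref{EVI} gives
\begin{equation}\label{cont}
\E(u(t))\ls\min\{t^{-2/5},t^{-1}\},\qquad\|u(t)-u^0\|\ls t^{3/10}.
\end{equation}

\subsection{Approximate subgradients}
The next lemma allows us to modify $\Phi'(\rho)$ substantially where $\rho$ is very small.

\begin{lem}\label{sub}
Let $u\in L^2_0$ have density $\rho$, and let $\tilde\rho$ be another function. Assume that both are bounded above and below by positive constants. For $q\in W^{2,2}(\T)$ and $z\in L^2_0$,
\[
\E(z)\ge\E(u)+\ip{q_{xx}}{z-u}-2b-\|q-\Phi'(\tilde\rho)-k*\rho\|^2,\qquad b:=\ip{\Phi'(\rho)-\Phi'(\tilde\rho)}{\rho-\tilde\rho}.
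\]
\end{lem}

\begin{proof}
Assume $\E(z)<\infty$ and let $\sigma$ be the density of $z$. We have
\[
\Phi(\sigma)\ge\Phi(\tilde\rho)+\Phi'(\tilde\rho)(\sigma-\tilde\rho)+\sqrt3(\sigma-\tilde\rho)^2,\qquad
\Phi(\tilde\rho)\ge\Phi(\rho)+\Phi'(\rho)(\tilde\rho-\rho).
\]
Adding these and expanding the quadratic part of $\E$, we get
\[
\E(z)\ge\E(u)+\ip{\Phi'(\tilde\rho)+k*\rho}{\sigma-\rho}-b+\sqrt3\|\sigma-\tilde\rho\|^2-\tfrac12\|\sigma-\rho\|^2.
\]
Since $b\ge2\sqrt3\|\rho-\tilde\rho\|^2$, the last two terms add up to at least $\frac14\|\sigma-\rho\|^2-b$. Now use $\ip q{\sigma-\rho}=\ip{q_{xx}}{z-u}$ and Young's inequality.
\end{proof}

\section{Modified BCF type model}\label{s3}

For a configuration $x$, let $\rho_i=a/\ell_i$ and $\rho_{\max}=\max_i\rho_i$. Let $\bar\rho$ be the probability density equal to $\rho_i$ on the terrace $[x_i,x_{i+1})$. Denote by $u_N$ and $\bar u$ the elements of $L^2_0$ associated with $\rho_N=a\sum_{i=1}^N\delta_{x_i}$ and $\bar\rho$. Then $\|u_N-\bar u\|_{W^{1,\infty}}\ls a$.

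With $P(\rho)=\rho+\rho^3$, so that $P'=\rho\Phi''$, formula \eqref{f} becomes
\begin{equation}\label{fG}
f_i=\frac{P(\rho_i)-P(\rho_{i-1})}a+G_i,\qquad G_i=a\sum_{n=1}^{N-1}k'(x_i-x_{i+n}).
\end{equation}
Thus $af_i=\partial E^N/\partial x_i$ for the energy
\[
E^N=a^2\sum_{1\le i<j\le N}k(x_i-x_j)+\int_\T\Phi(\bar\rho)\ud x-E_*.
\]
Let $F$ be the continuous piecewise linear function with $F(x_i)=f_i$. Then \eqref{ODE} says exactly that $\partial_th_N=F_{xx}$. Therefore
\begin{equation}\label{diss}
\partial_tu_N=-F_x,\qquad\frac{\ud E^N}{\ud t}=-D,\qquad D:=\|F_x\|^2=\sum_{i=1}^N\frac{(f_{i+1}-f_i)^2}{\ell_i}.
\end{equation}
Since $\sum_{i=1}^Nf_i=0$ and $|k'(x)|\ls1/|x|$ for $|x|\le L/2$,
\begin{equation}\label{crude}
\|F\|_{L^\infty}\ls D^{1/2},\qquad|G_i|\ls\rho_{\max}\La.
\end{equation}

For small $\delta>0$, let $k_\delta$ be the even $C^1$ function on $\T$ that equals $k$ outside $(-\delta,\delta)$ and is quadratic inside. It satisfies $|k_\delta'|\ls\delta^{-1}$, $|k_\delta''|\ls\delta^{-2}$, and $|k-k_\delta|\ls(\delta/|x|)^{1/2}$ on $(-\delta,\delta)$.

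\begin{lem}\label{energy}
Every configuration satisfies $|E^N-\E(\bar u)|\ls a^{1/3}(1+\E(\bar u))$.
\end{lem}

\begin{proof}
Replacing $k$ by $k_\delta$ changes $\E(\bar u)$ by $O(\delta\|\bar\rho\|^2)$. By Jensen's inequality, it changes $E^N$ by at most
\[
C\delta^{1/2}a^2\sum_{n,i=1}^N(x_{i+n}-x_i)^{-1/2}\le C\delta^{1/2}\,a\sum_{n=1}^N(na)^{-1/2}\;a\sum_{i=1}^N\rho_i^{1/2}\ls\delta^{1/2}\int_\T\bar\rho^{3/2}\ud x.
\]
The diagonal terms $i=j$ for $k_\delta$ contribute $O(a/\delta)$. Passing from $\rho_N$ to $\bar\rho$ moves the $i$th mass $a$ by at most $\ell_i$, which also costs $O(a/\delta)$. Take $\delta=a^{2/3}$ and use \eqref{coer}.
\end{proof}

\begin{lem}\label{apriori}
Every configuration satisfies $\rho_{\max}^7\ls1+D$. Every solution of \eqref{ODE} satisfies, for $t>0$,
\begin{equation}\label{disc}
E^N(t)+\int_t^\infty D\ud s\ls1+t^{-2/5},\qquad\|u_N(t)-u_N(0)\|\ls t^{3/10}.
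\end{equation}
\end{lem}

\begin{proof}
Let $M=\rho_{\max}=\rho_{i_0}$, which we may assume is large. Let $I$ be a block of fewer than $N$ consecutive indices. In $a\sum_{i\in I}G_i$ the interactions inside $I$ cancel. At most $2n$ of the remaining pairs have cyclic index distance $n$, and each of them contributes $O(aM/n)$. Hence $|a\sum_{i\in I}G_i|\ls M$.

Since $\min_i\rho_i\le1/L$, there are nearest indices $i_-<i_0<i_+$ with $\rho_{i_\pm}\le M/2$, and $i_+-i_-\le N$. Summing \eqref{fG} over $(i_-,i_0]$ and over $(i_0,i_+]$, we find $i\in(i_-,i_0]$ and $j\in(i_0,i_+]$ with $f_i\ge M^3/2$ and $f_j\le-M^3/2$. The terraces between $x_i$ and $x_j$ have density above $M/2$, so $x_j-x_i\le2/M$. Thus $D\ge(f_i-f_j)^2/(x_j-x_i)\ge M^7/2$.

As $k\le0$, it follows that $y:=1+E^N\ls1+\rho_{\max}^2\ls(1+D)^{2/7}$. Also $y>0$ by Lemma \ref{energy}. Hence $y'\le1-cy^{7/2}$, which gives the first bound in \eqref{disc}. For $s\le1$ we deduce $\int_s^{2s}D^{1/2}\ls s^{3/10}$, and summing over dyadic $s$ gives the second bound for $t\le1$. For $t>1$ it is trivial.
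\end{proof}

\section{Consistency}\label{s4}

We now show that every configuration of moderate dissipation admits an approximate subgradient of $\E$ whose squared norm is not much larger than $D$. Let $\varepsilon_N=\exp(-\La^{1/3})$. This is smaller than any negative power of $\La$ and larger than any positive power of $a$.

\begin{prop}\label{cons}
There are $c_0,C_0>0$ such that the following holds with
\[
\Theta(s)=C_0\La^{-1}s^{9/7}\,\mathbf 1_{\{s>c_0\La^{7/3}\}}.
\]
For every configuration with $D\le\La^{30}$ there is $\xi\in L^2_0$ such that
\begin{equation}\label{consist}
\|\xi\|^2\le D+\Theta(D),\qquad\E(z)\ge E^N+\ip\xi{z-u_N}-\varepsilon_N\quad\text{for all }z\in L^2_0.
\end{equation}
Moreover, for each $D_1$ there is $M$ such that $D\le D_1$ and $N\ge M$ imply $1/M\le\rho_i\le M$ for all $i$.
\end{prop}

\begin{proof}
By Lemma \ref{apriori}, \eqref{fG} and \eqref{crude},
\begin{equation}\label{poly}
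\rho_{\max}+|f_i|+|G_i|\le\La^C,\qquad|\rho_i-\rho_{i-1}|\le a\La^C,\qquad\|k*\bar\rho\|_{L^\infty}\ls\ln\La.
\end{equation}
Call a terrace \emph{narrow} if $\ell_i\le a^{1/2}$, that is, if $\rho_i\ge a^{1/2}$. Otherwise call it \emph{wide}. A \emph{run} is a maximal arc of narrow terraces. If no terrace is wide, we cut $\T$ at a step and regard it as one run.

Step 1. We claim that on each run $F$ has a primitive $Q$ with
\begin{equation}\label{Q}
|Q-\Phi'(\bar\rho)-k*\bar\rho|\le a^{1/9}.
\end{equation}
Let $\delta=a^{1/8}$ and $V=k_\delta*\bar\rho$. Suppose that the terraces $i-1$ and $i$ are narrow, and put $n_1=\lceil2\delta/\ell_i\rceil$. By \eqref{poly}, $\ell_{i+j}=\ell_i(1+O(|j|\ell_i\La^C))$ for $|j|\le n_1$. So for $1\le n\le n_1$ the distances $d_n^\pm=|x_{i\pm n}-x_i|$ satisfy
\[
d_n^\pm=(1+o(1))n\ell_i,\qquad|d_n^+-d_n^-|\le(n\ell_i)^2\La^C.
\]
The function $\kappa=k'-k_\delta'$ is odd, vanishes outside $(-\delta,\delta)$, and satisfies $|\kappa'(x)|\ls x^{-2}$. Its contribution to $G_i$ is therefore at most
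\[
a\sum_{n\le n_1}|\kappa(d_n^+)-\kappa(d_n^-)|\le an_1\La^C\le\delta\La^{C'}.
\]
The contribution of $k_\delta'$ is $V'(x_i)+O(a\delta^{-2})$. Thus $G_i=V'(x_i)+O(\delta\La^C)$.

Let $c_i$ be the midpoint of terrace $i$. Cauchy's mean value theorem and \eqref{fG} give $\Phi'(\rho_i)-\Phi'(\rho_{i-1})=(f_i-G_i)\ell$ for some $\ell$ between $\ell_{i-1}$ and $\ell_i$. Here $\ell=(c_i-c_{i-1})(1+O(a^{1/2}\La^C))$. On $[c_{i-1},c_i]$ we have $|F-f_i|\le a^{1/4}D^{1/2}$ and $|V'-V'(x_i)|\ls a^{1/4}$. Hence
\[
\Phi'(\rho_i)-\Phi'(\rho_{i-1})=\int_{c_{i-1}}^{c_i}\bigl(F-V'+O(\delta\La^C)\bigr)\ud x.
\]
Sum this along the run. Since $|V-k*\bar\rho|\ls\delta\rho_{\max}$, and the integral of $|F-V'|$ over a narrow terrace is $O(a^{3/8})$, we obtain \eqref{Q}.

If no terrace is wide, summing over a full period also gives $|\int_\T F|\le a^{1/9}$. Subtracting a linear function of size $O(a^{1/9})$ from $Q$ then gives a periodic $q$ with $q_{xx}=F_x$. Lemma \ref{sub} with $\rho=\tilde\rho=\bar\rho$ and Lemma \ref{energy} prove \eqref{consist} with $\xi=F_x$.

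Step 2. Now suppose that some terrace is wide. By \eqref{poly} and \eqref{Q}, $Q=-\La/2+O(\ln\La)$ at the ends of every run. Put
\[
s_0=\La^{1/2},\qquad\gamma(s)=\min\Bigl\{1,\Bigl(1+\frac{8(s+s_0)}\La\Bigr)_+\Bigr\}.
\]
Define $\Psi$ by $\Psi'=\gamma^2$ and $\Psi(s)=s$ for $s\ge-s_0$. It is constant for $s\le-s_0-\La/8$. Let $q=\Psi(Q)$ on the runs, and let $q$ equal this constant on the wide terraces. Then $q\in W^{2,2}(\T)$. Set $\xi=q_{xx}$.

Where $Q>-s_0$ we have $\xi=F_x$. On the wide terraces, and where $\gamma(Q)=0$, we have $\xi=0$. Where $-s_0-\La/8<Q<-s_0$, direct computation gives
\[
\xi^2=\Bigl(\gamma(Q)^2F_x+\frac{16}\La\gamma(Q)F^2\Bigr)^2=\gamma(Q)^4F_x^2+\frac{32}{3\La}\bigl(\gamma(Q)^3F^3\bigr)_x.
\]
Let $Z$ be a maximal arc that contains a wide terrace and consists of wide terraces and points with $\gamma(Q)=0$. Integrating, we obtain
\begin{equation}\label{xi}
\|\xi\|^2\le D-\int_ZF_x^2\ud x+\frac{32}{3\La}\sum_{Q(y)=-s_0}|F(y)|^3.
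\end{equation}
The sum has finitely many nonzero terms, because $Q$ is piecewise quadratic.

Step 3. We estimate the last two terms of \eqref{xi}. Some terrace has $\rho_i\ge1/L$, so $Z\ne\T$. At both ends of $Z$ we have $Q=-s_0-\La/8$. Moving into $Z$ from either end, $Q$ drops by at least $\La/4$ before the run ends. So on $Z$ the function $F$ takes a value $\le-\La/(4L)$ and a value $\ge\La/(4L)$, and
\begin{equation}\label{gain}
\int_ZF_x^2\ud x\ge c\La^2.
\end{equation}

Next let $Q(y)=-s_0$ and $F(y)\ne0$. Follow $Q$ uphill from $y$ to the first zero of $F$, and call this interval $I_y$. These intervals do not overlap. With $m=\max_{I_y}|F|$,
\[
m^2\le2\int_{I_y}|FF_x|\ud x\le2\bigl(m(\max Q+s_0)\bigr)^{1/2}\|F_x\|_{L^2(I_y)}.
\]
Hence the sum in \eqref{xi} is at most $4(\max Q+s_0)D$. By \eqref{Q} and Lemma \ref{apriori}, $\max Q\ls(1+D)^{2/7}$. Therefore
\[
\|\xi\|^2\le D-c\La^2+C\La^{-1}D^{9/7}+C\La^{-1/2}D.
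\]
This is at most $D+\Theta(D)$ if $c_0$ is small and $C_0$ is large.

Step 4. Apply Lemma \ref{sub} to $\bar u$ and $q$, with $\tilde\rho=\bar\rho$ on the set $\{Q\ge-s_0\}$ and $\tilde\rho=(\Phi')^{-1}(q-k*\bar\rho)$ on the rest of $\T$. On the latter set, $\bar\rho$ and $\tilde\rho$ are at most $e^{-s_0}\La^C$, and $|\Phi'(\bar\rho)|+|\Phi'(\tilde\rho)|\ls\La$ because $\bar\rho\ge a/L$ and $|q|\ls\La$. So $b\le e^{-s_0}\La^C$. The other error term is $O(a^{2/9})$ by \eqref{Q}. Replacing $\E(\bar u)$ by $E^N$ and $\bar u$ by $u_N$ costs at most $a^{1/3}\La^C$. This proves \eqref{consist}.

Finally, if $D\le D_1$ and $N$ is large, \eqref{gain} excludes wide terraces. By \eqref{Q}, \eqref{crude} and Lemma \ref{apriori}, the oscillation of $\Phi'(\bar\rho)$ is bounded in terms of $D_1$. Since $\bar\rho$ has mean $1/L$, the last assertion follows.
\end{proof}

\section{Convergence and the proof of Theorem \ref{T1}}\label{s5}

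\subsection{A modulated energy}
Let $t_0=\La^{-5/2}$ and $\lambda=\La^{-20}$. The Moreau--Yosida regularization
\[
\E_\lambda(w)=\min_{z\in L^2_0}\Bigl(\E(z)+\frac{\|w-z\|^2}{2\lambda}\Bigr)
\]
is $C^1$ and has a $\lambda^{-1}$-Lipschitz gradient. The minimum is attained at $z=w-\lambda\nabla\E_\lambda(w)$, and $\nabla\E_\lambda(w)\in\partial\E(z)$ \cite[Chapter II]{Brezis}. Along a solution of \eqref{ODE}, define
\[
A=\nabla\E_\lambda(u_N),\qquad g=\|\partial_tu_N+A\|^2,\qquad Y=\frac2\lambda\bigl(E^N-\E_\lambda(u_N)+\varepsilon_N\bigr).
\]
Thus $g$ measures how far $u_N$ is from following the gradient flow of $\E_\lambda$.

\begin{lem}\label{Ylem}
Let $\varepsilon=4\varepsilon_N/\lambda$. For $t\ge t_0$,
\begin{gather}
0\le Y\le\min\{C\La^{21},\,D+\Theta(D)+\varepsilon\},\label{Y1}\\
\lambda Y'+g\le Y-D\le\Theta(Y)+\varepsilon.\label{Y2}
\end{gather}
If $t_1\in[t_0,\La^3]$ and $D(t_1)\le\frac12c_0\La^{7/3}$, then
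\begin{equation}\label{Y3}
Y(t)+\frac1\lambda\int_{t_1}^tg\ud s\le D(t_1)+\La^{-1}\qquad\text{for }t_1\le t\le\La^3.
\end{equation}
Finally,
\begin{equation}\label{late}
\|u_N(t)\|^2+\int_t^\infty D\ud s\ls\La^{-3/2}\qquad\text{for }t\ge\La^3.
\end{equation}
\end{lem}

\begin{proof}
For $t\ge t_0$, \eqref{disc} gives $E^N\ls\La$, so $Y\ls\La^{21}$. Since $A\in\partial\E(u_N-\lambda A)$,
\[
\E(\bar u)\ge\E_\lambda(u_N)+\tfrac\lambda2\|A\|^2+\ip A{\bar u-u_N}.
\]
Together with $\|A\|\ls1/\lambda$ and Lemma \ref{energy}, this gives $\|A\|^2\le Y$. If $D\le\La^{30}$, then \eqref{consist} implies $\E_\lambda(u_N)\ge E^N-\frac\lambda2\|\xi\|^2-\varepsilon_N$, that is, $Y\le\|\xi\|^2+\varepsilon$. If $D>\La^{30}$, then $Y\le D$. This proves \eqref{Y1}.

By \eqref{diss},
\[
\lambda Y'=-2D-2\ip A{\partial_tu_N}=\|A\|^2-D-g,
\]
which gives the first inequality of \eqref{Y2}. The second is trivial if $Y\le D$. Otherwise it follows from \eqref{Y1} and the monotonicity of $\Theta$.

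For \eqref{Y3}, note that $Y(t_1)\le D(t_1)+\varepsilon$, and that $\lambda Y'+g\le\varepsilon$ as long as $Y\le c_0\La^{7/3}$. Since $\varepsilon\La^3/\lambda=o(\La^{-1})$, this condition persists up to time $\La^3$.

By \eqref{disc}, $D\ls\La^{-3}$ at some time in $[1,\La^3]$. At that time \eqref{consist} with $z=0$ gives $E^N\ls\La^{-3/2}$. Now \eqref{late} follows from \eqref{diss}, Lemma \ref{energy} and \eqref{coer}.
\end{proof}

\subsection{Convergence to the weak solution}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $v=u_N-u$. We will show that
\begin{equation}\label{goal}
\|v(t)\|\le\|v(0)\|+C\min\{\La^{-1/2}t^{1/10},\La^{-2/3}\}\qquad\text{for all }t\ge0.
\end{equation}
This implies \eqref{mainH}, since $\|v(0)\|$ and the conserved mean of $h_N-h$ are $O(\delta_N)$.

Step 1. For $t\le t_0$ we have $t^{3/10}\le\La^{-1/2}t^{1/10}$, so \eqref{goal} follows from \eqref{cont} and \eqref{disc}. For $t\ge\La^3$ it follows from \eqref{cont}, \eqref{coer} and \eqref{late}.

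For the remaining times, monotonicity of $\partial\E$ gives $\ip{A+u_t}{v-\lambda A}\ge0$. Therefore
\[
\frac12\frac{\ud}{\ud t}\|v\|^2=\ip{\partial_tu_N+A}v-\ip{A+u_t}v\le g^{1/2}\|v\|+\frac\lambda4\|u_t\|^2.
\]
As $\int_{t_0}^\infty\|u_t\|^2\ls\La$ by \eqref{cont}, we obtain
\begin{equation}\label{gron}
\|v(t)\|\le\|v(t_0)\|+\La^{-9}+\int_{t_0}^tg^{1/2}\ud s.
\end{equation}

Step 2. Let $t_0\le t\le1$ and $w=(1+Y)^{9/14}$. Divide \eqref{Y2} by $w$ and integrate. The term $\lambda Y'/w$ is an exact derivative, so
\[
\int_{t_0}^t\frac gw\ud s\ls\lambda(1+Y(t_0))^{5/14}+\La^{-1}\int_{t_0}^tw\ud s.
\]
Use $g^{1/2}\le\La^{1/2}g/w+\La^{-1/2}w$ and \eqref{Y1} to get
\[
\int_{t_0}^tg^{1/2}\ud s\ls\La^{-12}+\La^{-1/2}\int_{t_0}^t\bigl(1+D^{9/14}+\La^{-9/14}D^{81/98}\bigr)\ud s.
\]
By \eqref{disc} and H\"older's inequality, $\int_s^{2s}D^p\ls s^{1-7p/5}$ for $s\le1$ and $0<p\le1$. So for $t_0\le s\le1$, the interval $[s,2s]$ contributes to the last integral at most
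\[
Cs^{1/10}\bigl(1+(\La^{-1}s^{-2/5})^{9/14}\bigr)\ls s^{1/10}.
\]
Summing over dyadic $s$ gives $\int_{t_0}^tg^{1/2}\ls\La^{-1/2}t^{1/10}$.

Step 3. Let $t_*=C_1\La^{-5/3}$ with $C_1$ large. By \eqref{disc}, some $t_1\in[t_*,2t_*]$ has $D(t_1)\le\frac12c_0\La^{7/3}$. Step 2 gives $\int_{t_0}^{t_1}g^{1/2}\ls\La^{-2/3}$. By \eqref{Y3},
\[
\int_{t_1}^{\La^3}g^{1/2}\ud s\ls(\La^3\lambda\La^{7/3})^{1/2}\le\La^{-7}.
\]
With \eqref{gron}, this completes the proof of \eqref{goal}.

Step 4. To prove \eqref{mainL2}, suppose first that $h^0=h_N(0)$, so that $h_N-h=-v_x$. For $t\le t_0$, \eqref{goal} gives $\|v\|\ls\La^{-3/4}$, and \eqref{interp} gives $\|v_x\|\ls\La^{-1/4}$.

Let $t\ge t_0$. A probability density satisfies $\|\rho\|^4\le\int\rho^3$. Hence $\|\rho\|+\|\bar\rho\|\ls1+t^{-1/10}$ by \eqref{coer}, \eqref{cont}, \eqref{disc} and Lemma \ref{energy}. Then \eqref{goal} yields
\[
\|(\bar u-u)_x\|^2\le\|\bar u-u\|\,\|\bar\rho-\rho\|\ls\La^{-1/2},
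\]
and again $\|v_x\|\ls\La^{-1/4}$.

For general $h^0$, the weak solutions starting from $h^0$ and from $h_N(0)$ differ by $O(\delta_N^{1/3})$ in $L^2$, by the contraction property and \eqref{interp}. This proves \eqref{mainL2}.
\end{proof}

\section{First order convergence and the proof of Theorem \ref{T2}}\label{s6}

We first obtain regularity estimates that are uniform in $N$, and then compare the solutions with $N$ and $2N$ steps.

In this section $\|z\|_p^p=a\sum_{i=1}^N|z_i|^p$ for $N$-periodic sequences, $\|\cdot\|=\|\cdot\|_2$, and $\ip\cdot\cdot$ is the associated inner product. Let $\partial^\pm z_i=\pm(z_{i\pm1}-z_i)/a$ and $\partial^2=\partial^+\partial^-$. We omit the sign inside norms. Summation by parts gives
\begin{equation}\label{GN}
\|\partial z\|^2\le\|z\|\|\partial^2z\|,\qquad\|\partial z\|_4^2\ls\|z\|_\infty\|\partial^2z\|.
\end{equation}
If $\min z\le0\le\max z$, summing the differences of $z|z|$ gives $\|z\|_\infty^2\ls\|z\|\|\partial z\|$. Consequently
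\begin{equation}\label{GN2}
\|z\|_\infty\ls\|z\|^{3/4}\|\partial^2z\|^{1/4}\ \text{ for such }z,\qquad
\|\partial z\|_4^2\ls\|z\|^{3/4}\|\partial^2z\|^{5/4}\ \text{ for all }z.
\end{equation}

Put $\tau=\partial^+x$, so that $\tau_i=1/\rho_i$, and let $p(\tau)=\tau^{-1}+\tau^{-3}$. Then \eqref{ODE} reads
\[
\dot x=\partial^-J,\qquad\tau J=\partial^+f,\qquad f=\partial^-p(\tau)+G(x),\qquad D=\ip{\tau J}J.
\]
Let $\K_M$ be the convex set of configurations with $1/M\le\tau_i\le M$. Constants may now depend on $M$, and from Proposition \ref{unif} on also on $h^0$.

\subsection{Regularity of the ODE solution}

\begin{lem}\label{nonloc}
Let $x\in\K_M$ and $0<\theta\le1$. The differential $G'=G'(x)$ satisfies
\begin{gather}
|\ip{G'z}z|\ls\|z\|\|\partial z\|,\qquad\|G'z\|\ls\La\|\partial z\|,\label{Ga}\\
\|G'z\|\ls\theta\bigl(\|\partial^2z\|+\|\partial\tau\|_4\|\partial z\|_4\bigr)+\theta^{-1}\|\partial z\|,\label{Gb}\\
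\|G'z\|\le\Bigl(\frac{\pi^2}{4L^3}+C\|\tau-L\|_\infty\Bigr)\|\partial^2z\|+C\|\partial\tau\|_4\|\partial z\|_4.\label{Gc}
\end{gather}
\end{lem}

\begin{proof}
For $1\le n\le N/2$ put $s=na$ and $d^\pm=|x_{i\pm n}-x_i|$. These distances lie in $[s/M,L-s/M]$, where $|k^{(j)}|\ls s^{-j}$ for $j=1,2,3$. Since $\ip{G'z}z=a^2\sum_{i<j}k''(x_i-x_j)(z_i-z_j)^2$,
\[
|\ip{G'z}z|\ls a\sum_n\min\{s^{-2}\|z\|^2,\|\partial z\|^2\}\ls\|z\|\|\partial z\|.
\]
Next, $G'z=a\sum_{n\le N/2}T_n$, where the term $n=N/2$ has weight $\frac12$ and
\[
(T_n)_i=k''(d^+)(2z_i-z_{i+n}-z_{i-n})+\bigl(k''(d^-)-k''(d^+)\bigr)(z_i-z_{i-n}).
\]
We have $\|T_n\|\ls\|\partial z\|/s$. Since $\|d^+-d^-\|_4\le s^2\|\partial\tau\|_4$, we also have
\[
\|T_n\|\le s^2\|k''(d^+)\|_\infty\|\partial^2z\|+C\|\partial\tau\|_4\|\partial z\|_4.
\]
The first bound completes \eqref{Ga}. Using it for $s>\theta$, and the second bound for $s\le\theta$, gives \eqref{Gb}. For \eqref{Gc}, note that $s^2|k''(Ls)|=2\pi^2s^2/(L^3\sin^2\pi s)\le\pi^2/(2L^3)$ and $|d^+-Ls|\le s\|\tau-L\|_\infty$.
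\end{proof}

Since $p'<0$, \eqref{Ga} gives the following bound for the Hessian of $E^N$ on $\K_M$:
\begin{equation}\label{hess}
\ip{f'(x)z}z\ge c\|\partial z\|^2-C\|z\|\|\partial z\|.
\end{equation}

\begin{lem}\label{reg}
On $\K_M$ we have $\|\partial\tau\|_4^4+\|\partial^2\tau\|^2+\|\partial^2p(\tau)\|^2\ls1+D$. While a solution stays in $\K_M$, it satisfies $D'\le C(1+D)^{7/3}$.
\end{lem}

\begin{proof}
By Taylor's formula and \eqref{GN}, applied to $p$ and to its inverse, $\|\partial^2\tau\|$ and $\|\partial^2p(\tau)\|$ are comparable. Shifting the index of $x$ gives $x+a\tau$, so $\partial^+G=\int_0^1G'(x+sa\tau)\tau\ud s$. By \eqref{Gb} and \eqref{GN}, $\|\partial G\|\le C\theta\|\partial^2\tau\|+C_\theta$. Since $\partial^2p(\tau)=\tau J-\partial^+G$, the first claim follows by taking $\theta$ small.

Differentiating $D$ gives $D'=-2\ip{f'(x)\dot x}{\dot x}-\ip{J^2}{\partial^2J}$. Because $\sum_i\tau_iJ_i=0$, \eqref{GN2} applies to $J$. With \eqref{hess} we find
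\[
D'\le-c\|\partial^2J\|^2+C\|J\|^{1/2}\|\partial^2J\|^{3/2}+C\|J\|^{7/4}\|\partial^2J\|^{5/4}\le C(1+D)^{7/3}.\qedhere
\]
\end{proof}

\begin{lem}\label{prop}
Let $D_1,\eta>0$, and let $N$ be large in terms of $L$, $D_1$ and $\eta$. If a solution has $D(t_1)\le D_1$ for some $t_1\in[t_0,\La^3]$, then $D(t)\le D_1+\eta$ for all $t\ge t_1$.
\end{lem}

\begin{proof}
By \eqref{Y2}, $D\le Y-\lambda Y'$. Use \eqref{Y3} up to time $\La^3$ and \eqref{late} afterwards. For each fixed $s$, this gives $\int_t^{t+s}D\le sD_1+o(1)$ as $N\to\infty$, uniformly in $t\ge t_1$.

Suppose that $D$ first reaches $D_1+\eta$ at time $t_2>t_1$. On $[t_1,t_2]$, Proposition \ref{cons} and Lemma \ref{reg} give $D'\le C_2$ with $C_2$ independent of $N$. For $s=\eta/(2C_2)$ we then have $t_2-s\ge t_1$ and $D\ge D_1+\eta/2$ on $[t_2-s,t_2]$. This is impossible for large $N$.
\end{proof}

\begin{prop}\label{unif}
Under the hypotheses of Theorem \ref{T2}, there are $M$ and a function $d(t)$, bounded on $[1,\infty)$ and with $\int_0^1d^{4/3}\ud t<\infty$, such that for all large $N$
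\[
x(t)\in\K_M,\qquad1+D(t)\le d(t)\qquad\text{for all }t>0.
\]
For each $\eta>0$ there is $T$ such that $D^{1/4}+\|\tau-L\|_\infty+\|\partial\tau\|_4\le\eta$ whenever $t\ge T$ and $N\ge T$.
\end{prop}

\begin{proof}
Step 1. The space $W^{1/2,2}$ is preserved by bi-Lipschitz changes of variable and by composition with Lipschitz functions. So $\phi_\alpha(\cdot,0)=1/(h_x^0\circ\phi)$ belongs to it. The function
\[
\omega(r)=r+\sup_{|s|\le r}\|\phi_\alpha(\cdot+s,0)-\phi_\alpha(\cdot,0)\|_{L^2(0,1)}
\]
is increasing and subadditive, and $\int_0^1\omega(r)^2r^{-2}\ud r<\infty$. In particular $\omega(r)^2=o(r)$. For data in $W^{m,2}_{\mathrm{per}^\star}$ with $m>3/2$ we can use the majorant $\omega(r)=Cr^{\min\{m-1,3/4\}}$ instead. This gives the dependence of the constant stated in Theorem \ref{T2}.

Choose $M$ with $x^0:=x(0)\in\K_{M/2}$ for all $N$. The numbers $\tau^0_i$ are cell averages of $|\phi_\alpha|$. Hence $w=\tau^0$ and $w=p(\tau^0)$ satisfy $\|w_{\cdot+j}-w\|\ls\omega(ja)$. Pairing $n$ with $-n$ as in Lemma \ref{nonloc}, we get
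\[
\|G(x^0)\|\ls a\sum_{n\le N/2}\frac{\omega(na)}{na}\ls1.
\]
For $r\le1$, let $S$ be the square of the operator that averages the shifts by $0,\dots,\lceil r/a\rceil-1$. For both choices of $w$,
\begin{equation}\label{smooth}
\|w-Sw\|+r^2\|\partial^2Sw\|\ls\omega(r).
\end{equation}

Step 2. Let $t_1\le1$ be small and independent of $N$. Suppose that $t\le t_1$ and that $x\in\K_M$ on $[0,t]$. Put
\[
r=t^{1/4},\qquad Z=\int_0^tJ\ud s,\qquad z=x(t)-x^0=\partial^-Z,\qquad I=\int_0^tD\ud s+\|\partial z\|^2.
\]
Then $\|Z\|\ls r^2I^{1/2}$, and $\|z\|\ls rI^{1/2}$ by \eqref{GN}. Expand $E^N$ around $x^0$ and use \eqref{diss}, \eqref{hess} and \eqref{smooth}:
\[
cI\le\ip{p(\tau^0)}{\partial^2Z}-\ip{G(x^0)}z+C\|z\|\|\partial z\|\ls\omega(r)I^{1/2}+rI.
\]
So $I\ls\omega(r)^2$, and $1+D\ls\omega(r)^2/t$ at some time in $[0,t]$. By Lemma \ref{reg}, $(1+D)^{-4/3}$ decreases at a bounded rate. Since $(t/\omega(r)^2)^{4/3}=t\,(r/\omega(r)^2)^{4/3}$ is much larger than $t$, we conclude that
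\begin{equation}\label{Dt}
1+D(t)\ls\omega(t^{1/4})^2/t.
\end{equation}

The sequence $\tau(t)-S\tau^0$ has mean zero and norm $O(\omega(r))$. By Lemma \ref{reg}, \eqref{smooth} and \eqref{Dt}, its second difference $\partial^2$ has norm $O(\omega(r)/r^2)$. So \eqref{GN2} bounds its supremum by $C\omega(r)r^{-1/2}$, which is small. As $2/M\le S\tau^0\le M/2$, the solution cannot reach the boundary of $\K_M$ on $[0,t_1]$. The $4/3$ power of the right side of \eqref{Dt} is integrable, since $\int_0^1(\omega(r)^2/r)^{4/3}\ud r/r<\infty$.

Step 3. For $t\ge t_1$, Lemma \ref{prop} bounds $D$, and Proposition \ref{cons} gives $x(t)\in\K_M$ after enlarging $M$.

By \eqref{disc}, $D\ls1/T$ at some time in $[1,T]$. So by Lemma \ref{prop}, $D$ is as small as we wish for large $t$ and $N$. Then $E^N$ is small by \eqref{consist} with $z=0$, and $\|\tau-L\|$ is small by Lemma \ref{energy} and \eqref{coer}. Since $\|\partial^2\tau\|$ is bounded, \eqref{GN2} and \eqref{GN} give the last assertion.
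\end{proof}

\subsection{Consistency under refinement}
Let $\hat x$ be the solution with $2N$ steps and the same $h^0$, so that $\hat x_{2i}(0)=x_i(0)$. Quantities with a hat, and their differences and norms, refer to the finer grid. Define
\[
y_i=\tfrac14(\hat x_{2i-1}+2\hat x_{2i}+\hat x_{2i+1}),\qquad\tilde J_i=\tfrac12(\hat J_{2i}+\hat J_{2i+1}),\qquad\sigma=\partial^+y.
\]
Then $\dot y=\partial^-\tilde J$ and $\sigma_i=\frac18(\hat\tau_{2i-1}+3\hat\tau_{2i}+3\hat\tau_{2i+1}+\hat\tau_{2i+2})$. In particular $y\in\K_M$.

\begin{lem}\label{refine}
We have $\sigma\tilde J=\partial^+(f(y)+R)-R^*$, where
\[
\|R\|\ls ad^{1/2},\qquad\|R^*\|_{4/3}\ls ad^{1/2}\|\partial\hat\tau\|_4.
\]
\end{lem}

\begin{proof}
The identity holds with $R_i=\hat f_{2i}-f_i(y)$ and $R^*_i=\frac12\sum_{j=2i}^{2i+1}(\hat\tau_j-\sigma_i)\hat J_j$. The bound on $R^*$ follows from H\"older's inequality.

For the local part of $R$, note that $p(\sigma_i)$ equals the corresponding average of $p(\hat\tau_j)$, up to $O(a^2)$ times the squares of nearby values of $\partial\hat\tau$. Applying $\partial^-$ to this average gives a convex combination of the values $\partial^-p(\hat\tau)_j$ with $|j-2i|\le2$. So the local part has norm at most $Ca(\|\partial\hat\tau\|_4^2+\|\partial^2p(\hat\tau)\|)\ls ad^{1/2}$.

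For the nonlocal part, let $y^\circ_i=\hat x_{2i}$. By \eqref{Ga}, $\|G(y)-G(y^\circ)\|\ls\La a^2\|\partial^2\hat\tau\|\ls ad^{1/2}$. It remains to estimate
\[
\hat G_{2i}-G_i(y^\circ)=-\frac2L\sum_{n\in\mathbb Z\setminus\{0\}}\frac{(-1)^{n+1}a/2}{\hat x_{2i+n}-\hat x_{2i}}.
\]
Put $c_j=\hat\tau_{2i+j}$ and $m_n=(c_0+\dots+c_{n-1})/n$. Grouping consecutive terms, the part of the series with $n>0$ equals
\[
\sum_{n\ge1\text{ odd}}\frac1{n(n+1)}\,\frac{c_n}{m_nm_{n+1}}.
\]
We have
\begin{gather*}
c_0c_n-m_nm_{n+1}=c_0(c_0+c_n-m_n-m_{n+1})-(m_n-c_0)(m_{n+1}-c_0),\\
c_0+c_n-m_n-m_{n+1}=\frac1{n+1}\Bigl(c_n-m_n+\sum_{j=0}^n(c_0+c_n-c_j-c_{n-j})\Bigr).
\end{gather*}
Thus, as a sequence in $i$, $c_0c_n-m_nm_{n+1}$ has norm at most
\[
Ca\|\partial\hat\tau\|+C(na)^2\bigl(\|\partial^2\hat\tau\|+\|\partial\hat\tau\|_4^2\bigr).
\]
It is also bounded. Since $\sum_nn^{-2}(a+\min\{1,n^2a^2\})\ls a$, the part with $n>0$ equals $(\ln2)/\hat\tau_{2i}$ up to an error of norm $O(ad^{1/2})$. Likewise the part with $n<0$ equals $-(\ln2)/\hat\tau_{2i-1}$ up to such an error. The sum of these two main terms has norm $O(a\|\partial\hat\tau\|)$.
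\end{proof}

\subsection{Stability and convergence}

\begin{proof}[Proof of Theorem \ref{T2}]
Step 1. Let $z=x-y$, so that $\|z(0)\|_\infty\ls a$. Put
\[
\zeta=\partial^+z/\sigma,\qquad\Xi=\bigl(\|\partial\tau\|_4+\|\partial\hat\tau\|_4+D^{1/4}\bigr)\|\partial z\|_4.
\]
By Lemma \ref{refine}, $\sigma(J-\tilde J)=\partial^+(f(x)-f(y)-R)-J\partial^+z+R^*$. Hence
\[
\frac12\frac{\ud}{\ud t}\|z\|^2=\ip{\partial^-\zeta}{f(x)-f(y)-R}+\ip\zeta{J\partial^+z-R^*}.
\]
Up to terms of norm $O(\Xi)$, we have $\partial^-\zeta=\partial^2z/\sigma$ and $\partial^-(p(\tau)-p(\sigma))=b\,\partial^2z$. Here $b_i\le-c$ is the divided difference of $p$ at $\sigma_{i-1}$ and $\sigma_i$. Integrating \eqref{Gb} along the segment from $y$ to $x$ gives $\|G(x)-G(y)\|\ls\|\partial^2z\|+\Xi$. Therefore
\begin{equation}\label{stab}
\frac12\frac{\ud}{\ud t}\|z\|^2\le\Bigl\langle\frac{\partial^2z}\sigma,\,b\,\partial^2z+G(x)-G(y)\Bigr\rangle+C\bigl(\|\partial^2z\|+\Xi\bigr)\bigl(\Xi+ad^{1/2}\bigr).
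\end{equation}
By Lemma \ref{reg} and \eqref{GN2}, $\Xi^2\ls d^{1/2}\|z\|^{3/4}\|\partial^2z\|^{5/4}$. Using \eqref{Gb} with small $\theta$ and Young's inequality, we obtain
\[
\frac{\ud}{\ud t}\|z\|^2\le Cd^{4/3}\|z\|^2+Ca^2d.
\]
By Proposition \ref{unif} and Gr\"onwall's inequality, $\|z\|\le C_Ta$ on every interval $[0,T]$.

Step 2. Choose $T$ from Proposition \ref{unif} for a small $\eta$. For $t\ge T$ we have $\Xi\ls\eta\|\partial^2z\|$. Since $-p'(L)=L^{-2}+3L^{-4}\ge2\sqrt3L^{-3}$, \eqref{stab} and \eqref{Gc} give
\[
\frac12\frac{\ud}{\ud t}\|z\|^2\le-\frac1{L^4}\Bigl(2\sqrt3-\frac{\pi^2}4-C\eta\Bigr)\|\partial^2z\|^2+Ca\|\partial^2z\|.
\]
The bracket is positive for small $\eta$. The mean of $z$ is conserved and is $O(a)$. So Poincar\'e's inequality gives $\frac{\mathrm d}{\mathrm dt}\|z\|^2\le-c\|z\|^2+Ca^2$. With Step 1 and $|y_i-\hat x_{2i}|\ls a$, we conclude that
\begin{equation}\label{cauchy}
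\sup_{t\ge0}\|(x_i-\hat x_{2i})_i\|\ls a.
\end{equation}

Step 3. Let $x^{(j)}$ be the solution with $2^jN$ steps. Restricting a sequence from that grid to the grid with $N$ points multiplies its norm by at most $2^{j/2}$. So \eqref{cauchy} gives
\[
\bigl\|\bigl(x^{(j)}_{2^ji}-x^{(j+1)}_{2^{j+1}i}\bigr)_i\bigr\|\ls2^{-j/2}a.
\]
All these configurations lie in $\K_M$. By Theorem \ref{T1}, $h(\cdot,t)$ is therefore bi-Lipschitz with constant $M$, and $h_{2^jN}(\cdot,t)\to h(\cdot,t)$ uniformly. Hence $x^{(j)}_{2^ji}(t)\to\phi(\alpha_i,t)$, and summing over $j$ gives $\|x(t)-\phi_N(t)\|\ls a$.

On $[x_i,x_{i+1})$ we have $|h_N-h|\le M(|x_i-\phi(\alpha_i)|+Ma)$, which gives the bound for the height.
\end{proof}

\section{Optimality and the proof of Theorem \ref{T3}}\label{s7}

The examples consist of two steep bunches close together. In the gap between them, the PDE asks for a quadratic chemical potential, which the steps cannot approximate. We show that the steps lag behind the PDE as a result. Norms are again those of $L^2(\T)$.

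Fix $W\in C^4(\mathbb R)$ with $W(y)=(y^2-1)(y+4)$ on $[-2,2]$, with $W>0$ for $2\le|y|<3$, and with $W(y)=(3-|y|)_+^8$ for $|y|\ge5/2$. Let $\chi=(2W_+/3)^{1/2}$. Then $\chi\in W^{1/2,2}(\mathbb R)$, $\chi=0$ on $[-1,1]$, and
\begin{equation}\label{W}
|W^{(4)}|\le C\chi,\qquad\int\tfrac32\chi^2W^{(4)}=\int WW^{(4)}=\int(W'')^2.
\end{equation}

\begin{prop}\label{lag}
There are $K,c>0$, depending only on $L$, with the following property. Let $\rho_b$ be a fixed smooth positive probability density on $\T$, and let $B=(K\La)^{1/2}$. Let $r=r_N$ satisfy $r\ge\La^{-n}$ for a fixed $n$, and $\mu:=Br\int\chi\le\frac12$. Let $h^0\in\M$ have density
\[
\rho^0(x)=(1-\mu)\rho_b(x)+B\chi(x/r),\qquad|x|\le L/2,
\]
and let $x(0)=\phi_N(0)$. Then for each large $N$ there is a time at which
\[
\|h_N-h\|_{L^2}\ge cBr^{3/2},\qquad\|h_N-h\|_{L^1}\ge cBr^2.
\]
\end{prop}

\begin{proof}
Put
\[
q=B^2W(x/r),\qquad\xi=q_{xx},\qquad\Gamma=B^3r,\qquad T=\theta r^4/B,
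\]
where $\theta>0$ is a small constant that will be chosen last. Then $T\|\xi\|^2=\theta\Gamma\int(W'')^2$. The $o(\cdot)$ terms below refer to $N\to\infty$ with $\rho_b$, $n$, $K$ and $\theta$ fixed.

Step 1. We show that $\xi$ is an approximate subgradient at $u^0$. Let $\rho_*=(1-\mu)\rho_b$. Apply Lemma \ref{sub} to $u^0$ and the function $q+\Phi'(\rho_*)+k*\rho_*$, with $\tilde\rho=(\Phi')^{-1}(q+\Phi'(\rho_*))$. Outside $[-3r,3r]$ we have $\tilde\rho=\rho^0$. Inside, $\tilde\rho=\rho^0+O(1)$, because $(\Phi')^{-1}(w)=(2w_+/3)^{1/2}+O(1)$ uniformly in $w\in\mathbb R$. The two error terms in the lemma are therefore $O(B^2r)$ and $O(B^2r^2)$. Hence, with $C_b$ depending on $\rho_b$,
\begin{equation}\label{sub0}
\E(z)\ge\E(u^0)+\ip\xi{z-u^0}-C_b\|z-u^0\|-o(\Gamma)\qquad\text{for all }z\in L^2_0.
\end{equation}

At $t=0$, $\bar\rho$ is the average of $\rho^0$ on each terrace, and $\|\bar u-u^0\|_{W^{1,\infty}}\ls a$. In particular $\|k*(\bar\rho-\rho^0)\|\ls a$. Jensen's inequality and Lemma \ref{energy} give $E^N(0)\le\E(u^0)+o(\Gamma)$. By \eqref{diss} and Lemma \ref{energy}, for $0<t\le T$,
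\[
\frac{\|u_N(t)-u_N(0)\|^2}T\le\int_0^tD\ud s\le\E(u^0)-\E(\bar u(t))+o(\Gamma).
\]
Similarly, \eqref{EVI} gives $\|u(T)-u^0\|^2\le2T(\E(u^0)-\E(u(T)))$. Inserting \eqref{sub0} into both, we obtain
\begin{equation}\label{near}
\|u(T)-u^0\|+\sup_{t\le T}\|\bar u(t)-u^0\|\ls T\|\xi\|\ls\theta Br^{5/2}.
\end{equation}
So the term with $C_b$ in \eqref{sub0} is $o(\Gamma)$ for these functions. We measure the progress of the two solutions by
\[
\Pi=\ip\xi{u^0-u(T)},\qquad\Pi_N=\ip\xi{u_N(0)-u_N(T)}=\int_0^T\ip\xi{F_x}\ud t.
\]
We have shown that
\begin{equation}\label{drop}
\E(u^0)-\E(u(T))\le\Pi+o(\Gamma),\qquad\int_0^TD\ud t\le\Pi_N+o(\Gamma).
\end{equation}

Step 2. We bound $\Pi$ from below. The function $z=u^0-\theta^{-1/2}T\xi$ has density $\rho_*+B(\chi-\theta^{1/2}W^{(4)})(x/r)$, which is positive for small $\theta$. Only the cubic term of $\Phi$ contributes to $\E(z)-\E(u^0)$ at order $\Gamma$. So \eqref{W} gives
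\[
\E(z)\le\E(u^0)-(1-C\theta^{1/2})\theta^{-1/2}T\|\xi\|^2+o(\Gamma).
\]
By \eqref{EVI}, $\E(u(T))\le\E(z)+\theta^{-1/2}\Pi$. Combining these with \eqref{drop},
\begin{equation}\label{fast}
\Pi\ge(1-C\theta^{1/2})T\|\xi\|^2-o(\Gamma).
\end{equation}

Step 3. We claim that there is an absolute constant $\eta>0$ such that, for $K$ large and $\theta$ small,
\begin{equation}\label{obst}
\|F_x-\xi\|\ge\eta B^2r^{-3/2}\qquad\text{for all }t\in[0,T].
\end{equation}
Suppose that this fails at some time. Then $\tilde F(y)=rB^{-2}F(ry)$ satisfies $\|\tilde F'-(6y+8)\|_{L^2(-1,1)}<\eta$. Assume that $\tilde F(0)\ge0$. In the other case the argument is the same on $[-3r/4,-r/4]$, read from right to left.

For small $\eta$ we have $F\ge B^2/(4r)$ on $[r/4,3r/4]$. Also $\tilde F'$ is not constant on $[1/4,1/2]$, so there is a step $x_i\in[r/4,r/2]$. Since $Br\ls1$, we have $D\ls B^4r^{-3}\ls r^{-7}$. Lemma \ref{apriori} and \eqref{crude} then give $|G_j|\ls\La/r=B^2/(Kr)$. For $K$ large, \eqref{fG} yields
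\[
P(\rho_{i+j-1})\ge\frac{jaB^2}{8r}\qquad\text{for all }j\ge1\text{ with }x_{i+j-1}\le3r/4.
\]
There are at most $N$ of these terraces, and they cover $[r/2,3r/4]$.

Fix a small $\delta>0$. Those of the terraces with density at most $\delta B$ have $ja\le16\delta^3Br$. Since $1/\rho\ls P(\rho)^{-1}+P(\rho)^{-1/3}$, their total width is at most
\[
C\sum_{j\le N}\frac r{jB^2}+Ca\sum_{ja\le16\delta^3Br}\Bigl(\frac r{jaB^2}\Bigr)^{1/3}\ls\Bigl(\frac1K+\delta^2\Bigr)r.
\]
Fix $K$ and $\delta$ so that this width is at most $r/8$. Then $\bar\rho$ has mass at least $\delta Br/8$ in $[r/2,3r/4]$.

On the other hand, $\rho^0$ has mass $o(Br)$ in $[-r,r]$. Test $\bar\rho-\rho^0=(\bar u-u^0)_{xx}$ with a cutoff at scale $r$ that equals $1$ on $[-3r/4,3r/4]$ and vanishes outside $[-r,r]$. By \eqref{near}, the mass of $\bar\rho$ in $[-3r/4,3r/4]$ is $O(\theta Br)$. For small $\theta$ this is a contradiction, and \eqref{obst} follows.

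Step 4. By \eqref{obst} and \eqref{drop}, with $c_1>0$ independent of $\theta$,
\[
c_1T\|\xi\|^2\le\int_0^T\|F_x-\xi\|^2\ud t=\int_0^TD\ud t-2\Pi_N+T\|\xi\|^2\le T\|\xi\|^2-\Pi_N+o(\Gamma).
\]
Compare this with \eqref{fast} and fix $\theta$ small enough. Then $\Pi-\Pi_N\ge2c\Gamma$ for some $c>0$, and so
\[
\ip{q_x}{h_N(T)-h(T)}=\ip\xi{u_N(T)-u(T)}\ge c\Gamma.
\]
Since $\|q_x\|\ls B^2r^{-1/2}$ and $\|q_x\|_{L^\infty}\ls B^2/r$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Give $\M_\beta$ the complete metric of $W^{1,1}(0,L)$. For fixed $N$ and $t$, the map $h^0\mapsto h_N(t)-h(t)\in L^2$ is continuous. Indeed, $\phi_N(0)$ depends continuously on $h^0$ because $h^0_x\le\beta$, and both flows depend continuously on their data. So a strict lower bound on the supremum in time of the error, in $L^1$ or in $L^2$, is an open condition on $h^0$. Smooth profiles with $h^0_x<\beta$ are dense, as one sees by mollifying and taking convex combinations with $-x/L$.

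(a) Apply Proposition \ref{lag} with $\rho_b=1/L$ and a fixed $\mu$ so small that $(1-\mu)/L>|\beta|$. Then $Br^{3/2}$ is a constant multiple of $\mu^{3/2}\La^{-1/4}$. By openness we may replace $h^0$ by a smooth profile.

(b) Let $O_j$ be the set of $h^0\in\M_\beta$ such that $\sup_t\|h_N-h\|_{L^2}>\eta_N\La^{-1/4}$ for some $N\ge j$. It is open. To see that it is dense, start from a smooth profile with density $\rho_b>|\beta|$, and apply Proposition \ref{lag} with $\mu=\max\{\eta_N^{1/3},1/\La\}$, keeping the value at $x=0$ fixed. The resulting profiles converge to the given one, and they lie in $O_j$ for large $N$. By Baire's theorem, $\bigcap_jO_j\ne\emptyset$.

(c) Repeat this argument in $\M_\beta\cap W^{m,2}_{\mathrm{per}^\star}$ with the metric of $W^{m,2}$. Take $r=\La^{-n}$ with $n>1/(3-2m)$. The density is then perturbed by $O(Br^{3/2-m})=o(1)$ in $W^{m-1,2}$, while $cBr^2>2\La^{-2n}$ for large $N$. We obtain $h^0$ with $\sup_t\|h_N-h\|_{L^1}>2\La^{-2n}$ for infinitely many $N$. Remark \ref{rem1} gives (c) with $\nu=2n$.
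\end{proof}

\end{document}
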